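\documentclass[aps,prd,10pt,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Far-Zone Gravitational Interactions at $\cO(G^3)$:\\ Tails of Memory for Arbitrary Multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the tails of memory in the far-zone effective action of a compact source.
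They are the $\cO(G^3)$ interactions of the mass with three radiative multipoles, one order in $G$ beyond the memory action needed at the sixth post-Newtonian (6PN) order.
The result holds at generic frequencies, for mass and current multipoles of any rank $l\ge2$, in both the causal and the conservative prescriptions.
The hyperheavenly form of Einstein's equations reduces the cubic vertex on the Schwarzschild background to a radial integral of three Teukolsky functions.
The causal kernel contains only single logarithms, whose polynomial coefficients are explicit finite sums.
A soft-frequency condition and time reversal fix the rest, up to a local redefinition of the multipoles.
The conservative action is nonlocal in time and is independent of that redefinition.
We evaluate the leading sector, which enters at 6.5PN, and one of the 7.5PN sectors.
The 6.5PN action balances the flux of the known tail-of-memory waveform.
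This tests its logarithms and relates its quadrupole to the canonical moment of the multipolar post-Minkowskian formalism.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a compact binary is affected by the waves it has emitted.
In the effective field theory (EFT) of the two-body problem~\cite{GR,GoRo,Ross}, this effect is isolated in the far zone.
There the binary is a worldline with mass $M$, angular momentum $L$, and radiative mass and current multipoles $\cI_l$ and $\cJ_l$.
Integrating out the radiation field gives an action for these moments, ordered in powers of $G$.
Its $\cO(G)$ term is the radiation reaction.
At $\cO(G^2)$ it contains the tails~\cite{BD88,Galley,AFS21}, the failed tails~\cite{AMFS26} and the memory sectors, which couple three radiative multipoles.
The quadrupolar memory action enters at the fifth post-Newtonian (5PN) order~\cite{PRY,AMFS24}.
Brunello~\cite{Brunello} derived the five memory sectors that enter at 6PN, completing the $\cO(G^2)$ action at that order.
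Almeida and Foffa~\cite{AF} then combined it with the near-zone potential into the 6PN equations of motion.

At $\cO(G^3)$, the known parts of the action are bilinear in the radiative multipoles.
They comprise the tails of tails~\cite{EL,Pratten} and the logarithms that follow from the linear running of the multipoles~\cite{GoRo,ILPZ,Mixing}.
The first sector with three radiative multipoles is the tail of memory, $\{M,\cI_2,\cI_2,\cI_2\}$, at 6.5PN.
Its counterpart in the waveform was computed by Trestini and Blanchet~\cite{TB}, for two mass quadrupoles, in the multipolar post-Minkowskian (MPM) formalism.
The associated ultraviolet poles were found in Ref.~\cite{LBHF}.
To our knowledge, the action has not been obtained for any choice of multipoles.
Flux balance alone does not give it, since the fluxes are blind to any part of the causal kernel that is symmetric in the three insertions.

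In this work we derive the action of every sector $\{M,Q_1,Q_2,Q_3\}$, where the $Q_i$ are radiative multipoles of any rank and parity.
The causal kernel is Eq.~\eqref{eq:main} and the conservative kernel is Eq.~\eqref{eq:cons}.
At 6.5PN they reduce to Eqs.~\eqref{eq:K222} and~\eqref{eq:S222}.

In the diagrammatic approach this is a three-loop calculation with quartic graviton vertices.
We work instead in position space, with three ingredients.
The first is the hyperheavenly equation of Pleba\'nski and Robinson~\cite{PR}.
Its linearisation is known to be the Teukolsky equation for a Hertz potential~\cite{Teukolsky,Chrzanowski,Wald,TdC}, and we use its quadratic term as the cubic vertex.
The second is that this vertex is a total derivative in flat space, which restricts the $\cO(M)$ term to single logarithms.
The third is a condition on the limit in which one frequency is small, which fixes the non-logarithmic terms without further integration.

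We work at generic frequencies and with constant $M$.
We do not consider the zero-frequency boundary terms of scattering orbits, or the causal terms obtained by varying $M$ itself.
We also do not evaluate the action on binary orbits.

\paragraph*{Conventions.}
The signature is mostly plus and $c=1$.
The multipoles $\cI_L$ and $\cJ_L$ are symmetric and trace-free (STF), with $Q(t)=\int\frac{\dd\omega}{2\pi}e^{-i\omega t}Q(\omega)$.
For three insertions of ranks $l_i$ we write
\begin{equation}
 \omega_1+\omega_2+\omega_3=0\,,\qquad \zeta_i=-2i\omega_i\,,\qquad
 \int_\omega=\int\frac{\dd\omega_1\dd\omega_2}{(2\pi)^2}\,,\qquad \bar l=l_1+l_2+l_3\,.
\end{equation}
The labels $(i,j,k)$ denote a cyclic permutation of $(1,2,3)$.
Rotational invariance requires the ranks to obey the triangle inequality.

\section{Far-zone effective theory and in-in kernels}

\subsection{Source action and power counting}

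We use the far-zone action of Ref.~\cite{Brunello}, in dimensional regularisation, with local counterterms that respect parity and time reversal.
The multipoles are normalised by their static linear field,
\begin{equation}
 \delta g_{00}=4N_l\,\frac{\cI_Ln_L}{r^{l+1}}\,,\qquad
 \delta g_{0i}=\frac{8l}{l+1}\,N_l\,\frac{\epsilon_{iab}n_a\cJ_{bL-1}n_{L-1}}{r^{l+1}}\,,\qquad
 N_l=\frac{G\,(2l-1)!!}{2\,l!}\,.
\label{eq:static}
\end{equation}
By the counting rule of Ref.~\cite{Brunello}, a sector $\{M,Q_1,Q_2,Q_3\}$ with $n_J$ current moments enters at PN order $(7+\bar l+n_J)/2$.
Thus $\{M,\cI_2,\cI_2,\cI_2\}$ enters at 6.5PN, and each 6PN memory sector has a tail at 7.5PN.
The other $\cO(G^3)$ sectors through 6.5PN contain only two radiative multipoles.

\subsection{Causal and conservative kernels}

Each multipole $Q_i(\omega_i)$ sources a linear perturbation of the Schwarzschild field of $M$.
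The perturbation can be retarded ($\sigma_i=+$, outgoing) or advanced ($\sigma_i=-$, ingoing).
Let $\cK(\sigma_1,\sigma_2,\sigma_3)$ be the part of the on-shell action that is trilinear in the three multipoles.
It sums all trees with these insertions and any number of mass insertions.

In the in-in action, the insertion that carries the Keldysh difference variable is called the root~\cite{Brunello}.
Its field is advanced, and the other two fields are retarded.
The in-out action uses Feynman boundary conditions.
Hence
\begin{equation}
 \Gamma=\int_\omega\big[\cK(-,+,+)+\cK(+,-,+)+\cK(+,+,-)\big]\,,\qquad
 S^{\text{in-out}}=\int_\omega\cK(\sgn\omega_1,\sgn\omega_2,\sgn\omega_3)\,,
\end{equation}
with the usual symmetry factors for identical insertions.
The conservative action is $\operatorname{Re}S^{\text{in-out}}$~\cite{PRY}.
Only the six configurations with unequal signs occur, and we call them \emph{physical}.
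Each is analytic for $\sigma_i\operatorname{Re}\zeta_i>0$.

We expand $\cK=\cK^{(0)}+GM\,\cK^{(1)}+\cdots$.
The memory kernel $\cK^{(0)}$ has degree $\bar l+2$ in the frequencies.
The tail of memory $\cK^{(1)}$ has degree $\bar l+3$, up to logarithms.

\paragraph*{Time reversal.}
Time reversal exchanges retarded and advanced fields and changes the sign of each $\cJ_L$.
Parity requires $\bar l+n_J$ to be even.
Together they give
\begin{equation}
 \cK(\sigma;\zeta)=(-1)^{\bar l}\,\cK(-\sigma;-\zeta)\,.
\label{eq:PT}
\end{equation}
The logarithms $\log(\sigma_i\zeta_i)$ are invariant under this map.
At fixed $\zeta$, the rational functions that build $\cK^{(0)}$ are therefore even under $\sigma\to-\sigma$, and those that build $\cK^{(1)}$ are odd.

\subsection{Local terms}
\label{sec:local}

The kernel is the third variation of the Einstein--Hilbert action, evaluated on the three linear solutions, plus the worldline vertices evaluated on the same solutions.
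It is gauge invariant in each solution.
In the Regge--Wheeler gauge~\cite{RW}, and in the gauge of Sec.~\ref{sec:vertex}, a linear solution has the form
\begin{equation}
 h^\sigma=n+\rho^\sigma j\,.
\label{eq:nj}
\end{equation}
Here $n$ is singular at the worldline and $j$ is regular.
Both are series in $r$ and $\log r$ with coefficients polynomial in $\omega$ and $M$.
The boundary condition at infinity enters only through the number $\rho^\sigma$, which is the radiation-reaction field.

To pass to three dimensions, we split the bulk integral at a small radius, as is done when comparing dimensional and Hadamard regularisations~\cite{LBHF}.
For physical $\sigma$, the outer part converges exponentially and can be evaluated at $d=3$.
The inner part can be integrated term by term.
It is then polynomial in the frequencies and affine in each $\rho_i$.
The same is true of the worldline vertices, the counterterms, and the surface terms produced by integrations by parts.
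It is also true of the surface terms produced by a change between such gauges, because for $l\ge2$ the gauge vector is obtained from the metric perturbations by local operations~\cite{RW}.

The renormalised kernel is therefore
\begin{equation}
 \cK(\sigma)=\cB(\sigma)+GM\,\cL(\sigma)+\cP(\rho_1^{\sigma_1},\rho_2^{\sigma_2},\rho_3^{\sigma_3})+\cO(M^2)\,.
\label{eq:local}
\end{equation}
The term $\cB$ is the finite part of the three-dimensional bulk integral, in which powers and logarithms of the inner radius are dropped.
The term $\cP$ is affine in each $\rho_i$, with polynomial coefficients.
The term $\cL$ allows for factors $1+\text{const}\times GM\zeta_i$ in the normalisation of the solutions.
It is a combination of flat-space bulk integrals with coefficients linear in $\zeta$.
We will not need to compute $\cL$ or $\cP$.

Since $\rho\propto\zeta^{2l+1}$ at $M=0$, the coefficient of $\rho_i\rho_j$ in $\cP$ has degree $l_k-l_i-l_j$ at that order.
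It can be nonzero only if $l_k=l_i+l_j$.
It is then a coupling quadratic in the curvature, of the kind that Ref.~\cite{Brunello} fixes by matching to the source.
We set it to zero in Eq.~\eqref{eq:local}.
Any other value adds a constant multiple of $\rho_i\rho_j$ to the result, with $\rho$ given in Eq.~\eqref{eq:rho}.

\section{The cubic vertex on the Schwarzschild background}
\label{sec:vertex}

\subsection{Chiral perturbations}

Let $u$ be the retarded Eddington--Finkelstein time and $x=1/r$.
On the sphere, let $z=\tan(\vartheta/2)e^{i\varphi}$ and $y=2\bar z/(1+z\bar z)$, so that the unit metric is $2\,\dd z\,\dd y+y^2\dd z^2$.
Following Ref.~\cite{PR}, we consider the complex metrics
\begin{equation}
\begin{aligned}
 \dd s^2&=x^{-2}\big[2\,\dd u\,\dd x+2\,\dd z\,\dd y+H_{uu}\dd u^2+2H_{uz}\dd u\,\dd z+H_{zz}\dd z^2\big]\,,\\
 H_{uu}&=2GMx^3-2xW_{yy}\,,\qquad H_{uz}=2xW_{xy}-2W_y\,,\qquad H_{zz}=4W_x-2xW_{xx}\,,
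\end{aligned}
\label{eq:HH}
\end{equation}
where subscripts on $W$ denote derivatives.
Their Ricci tensor, derived in App.~\ref{app:ricci}, is exactly
\begin{equation}
\begin{aligned}
 R_{\mu\nu}\dd x^\mu\dd x^\nu&=2x^2\big(\cE_{yy}\dd u^2-2\cE_{xy}\dd u\,\dd z+\cE_{xx}\dd z^2\big)\,,\\
 \cE&=\frac{W_{xu}+W_{yz}}{x}-GM\big(x^2W_{xx}-3xW_x+3W\big)+\mathcal N[W]\,,\\
 \mathcal N[W]&=W_{xx}W_{yy}-W_{xy}^2+\frac2x\big(W_yW_{xy}-W_xW_{yy}\big)\,.
\end{aligned}
\label{eq:Ricci}
\end{equation}
The Schwarzschild metric is $W=xy^2/4$.
Setting $W=xy^2/4+w$ and $\theta=x\partial_x$, we obtain
\begin{equation}
 \cE=\frac{\mathcal Dw}{2x}+\mathcal N[w]\,,\qquad
 \mathcal D=\theta(\theta-3)+2\partial_u\partial_x-2GMx(\theta-1)(\theta-3)+\big(2\partial_z-y^2\partial_y+2y\big)\partial_y\,.
\label{eq:D}
\end{equation}

The vector $\partial_y$ is parallel to $\bm m=(\bm e_\vartheta+i\bm e_\varphi)/\sqrt2$.
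On the sphere, $w\,\partial_y\otimes\partial_y$ is a tensor, and $w_y\partial_y$ and $w_{yy}$ are its successive divergences.
In dyad components $\partial_y$ becomes $\nabla_m$, and the angular part of $\mathcal D$ becomes $2\nabla_{\bar m}\nabla_m$.
For an STF tensor $Z_L$, let $Z^{[k]}$ be its contraction with $k$ vectors $\bar{\bm m}$ and $l-k$ vectors $\bm n$, and let $Z^{[-k]}$ be the same with $\bm m$.
Then
\begin{equation}
 \nabla_mZ^{[k]}=-\tfrac12(l+k)\,Z^{[k-1]}\,,\qquad \nabla_{\bar m}Z^{[k-1]}=(l-k+1)\,Z^{[k]}\qquad(k\ge1)\,.
\label{eq:eth}
\end{equation}

A \emph{chiral} mode is the solution of $\mathcal Dw=0$ given by
\begin{equation}
 w=-\frac{4N_l}{(l+1)(l+2)}\,Z^{[2]}\,h(r)\,e^{-i\omega u}\,,\qquad
 Z_L=\cI_L-\frac{2il}{l+1}\cJ_L\,,\qquad \bar Z_L=\cI_L+\frac{2il}{l+1}\cJ_L\,.
\label{eq:mode}
\end{equation}
Its \emph{mirror} mode $\bar w$ is obtained by exchanging $\bm m\leftrightarrow\bar{\bm m}$ and $Z\leftrightarrow\bar Z$, with the same radial and time dependence.
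In the static flat limit, $h=r^{-l-2}$, the chiral mode has $\delta g_{uu}=2N_lZ^{[0]}x^{l+1}$ and $\delta g_{uA}=4N_lZ^{[1]}x^lm_A$.
Adding the mirror mode gives Eq.~\eqref{eq:static}, up to an even-parity gauge term.
The field of each multipole is therefore the sum of a chiral mode and its mirror.

\subsection{Radial functions}

We need the radial Teukolsky equation for $s=\pm2$,
\begin{equation}
 \big[\cC+\zeta\partial_x-2GMx(\theta-s+1)(\theta-2s+1)\big]h=0\,,\qquad \cC=(\theta-s-l)(\theta-s+l+1)\,.
\label{eq:radial}
\end{equation}
The case $s=2$ is $\mathcal Dw=0$.
The case $s=-2$ is its adjoint with respect to $\dd u\,\dd x$.

\paragraph*{Flat space.}
At $M=0$ the outgoing, ingoing and regular solutions are
\begin{equation}
\begin{aligned}
 h^+&=r^{-l-s}\,{}_1F_1(-l-s;-2l;\zeta r)\,,\qquad
 h^-=r^{-l-s}e^{\zeta r}\,{}_1F_1(s-l;-2l;-\zeta r)\,,\\
 j&=r^{l+1-s}\,{}_1F_1(l+1-s;2l+2;\zeta r)\,.
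\end{aligned}
\label{eq:flat}
\end{equation}
The first two series terminate, at degrees $l+s$ and $l-s$.
They are the numerator and denominator of a Pad\'e approximant of $e^{\zeta r}$, whose remainder formula gives
\begin{equation}
 h^--h^+=\Delta_l\,\zeta^{2l+1}j\,,\qquad \Delta_l=(-1)^l\,\frac{(l+2)!\,(l-2)!}{(2l)!\,(2l+1)!}\,.
\end{equation}

\paragraph*{First order in the mass.}
Let $\eta=GM\zeta$ and $\Phi(a;b)={}_1F_1(a;b;\zeta r)$.
As shown in App.~\ref{app:series}, the local solutions through $\cO(M)$ are
\begin{equation}
 h_p=r^{\eta-p-s}\Big[\Phi(\eta-p-s;-2p)+\frac{GM}{r}(p+1-s)\,\Phi(-p-s-1;-2p-1)
 +\eta\,\frac{p^2-s^2}{2p(2p+1)}\,\Phi(-p-s;1-2p)\Big]\,.
\label{eq:series}
\end{equation}
The regular solution is $j=h_{-l-1}$.
The singular solution $n$ is the limit $p\to l$, after subtracting a pole proportional to $j$.
At $M=0$ it equals $(h^++h^-)/2$.
At $\cO(M)$ it contains the term $\eta\,\Delta_l\zeta^{2l+1}\log(\mu r)\,j$, with $\mu$ an arbitrary scale.

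The functions $h^\sigma$ do not depend on $\mu$.
Apart from the factor $r^{\eta-l-s}$, they depend on $r$ only through $\zeta r$.
In Eq.~\eqref{eq:nj} we therefore have
\begin{equation}
 \rho^\sigma=\Delta_l\,\zeta^{2l+1}\Big[-\frac\sigma2+GM\zeta\Big(\log\frac{\sigma\zeta}{\mu}+\text{const}\Big)\Big]\,.
\label{eq:rho}
\end{equation}
This is the usual tail factor~\cite{Galley,AFS21}.

\subsection{Reduction to a radial integral}

Let legs 2 and 3 be chiral modes.
Their sum is of the form~\eqref{eq:HH} and solves the linear equation, so the part of $\cE$ bilinear in them comes only from $\mathcal N$.
To obtain the third variation of the action, we contract $-\sqrt{-g}\,G^{\mu\nu}/(16\pi G)$ with leg 1.
Both chiral and mirror modes have $\delta g_{x\mu}=0$, so only $R_{zz}$ contributes,
\begin{equation}
 S_3=-\frac{1}{8\pi G}\int\dd u\,\dd x\,\dd\Omega\;\cE_{xx}\;x^2\delta g_{yy}\,.
\label{eq:S3}
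\end{equation}

If leg 1 is also chiral, then $\delta g_{yy}=0$ and the vertex vanishes.
If it is a mirror mode, then $x^2\delta g_{yy}=4\bar w_x-2x\bar w_{xx}$.
Two integrations by parts give
\begin{equation}
 S_3=-\frac{1}{8\pi G}\int\dd u\,\dd\Omega\,\frac{\dd x}{x}\,\psi\,\big[\theta(\theta-3)w\cdot w_{yy}-\theta w_y\cdot(\theta-2)w_y\big]\,,\qquad \psi=-2\partial_x^4\bar w\,.
\label{eq:S3b}
\end{equation}
The same contraction, taken at linear order in an arbitrary compactly supported $w$, must vanish because leg 1 is on shell.
Hence $\psi$ solves the adjoint equation, and
\begin{equation}
 \psi=8N_l\,l(l-1)\,\bar Z^{[-2]}\,h(r)\,e^{-i\omega u}\,,
\end{equation}
with $h$ a solution for $s=-2$.
A factor $1+\cO(\eta)$ in its normalisation belongs to $\cL$.

\paragraph*{Angular integrals.}
By Eq.~\eqref{eq:eth}, the angular dependence enters through
\begin{equation}
 \alpha_2=\frac{4\int\dd\Omega\,\bar Z_1^{[-2]}Z_2^{[2]}Z_3^{[0]}}{(l_2+1)(l_2+2)}\,,\qquad
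 \alpha_3=\frac{4\int\dd\Omega\,\bar Z_1^{[-2]}Z_2^{[0]}Z_3^{[2]}}{(l_3+1)(l_3+2)}\,,\qquad
 \beta=\frac{4\int\dd\Omega\,\bar Z_1^{[-2]}Z_2^{[1]}Z_3^{[1]}}{(l_2+1)(l_3+1)}\,.
\end{equation}
Let $\lambda=(l-1)(l+2)$.
Applying $2\nabla_{\bar m}\nabla_m$ to $Z_2^{[1]}Z_3^{[1]}$ and projecting on $\bar Z_1^{[-2]}$ gives
\begin{equation}
 \lambda_2\alpha_2+\lambda_3\alpha_3+(\lambda_2+\lambda_3-\lambda_1+4)\,\beta=0\,.
\label{eq:R}
\end{equation}
The bracket in Eq.~\eqref{eq:S3b} acts on $h_2h_3$ as
\begin{equation}
 \alpha_2\theta_2(\theta_2-3)+\alpha_3\theta_3(\theta_3-3)-2\beta(\theta_2\theta_3-\theta_2-\theta_3)
 =(\alpha_2+\beta)\,\cC_2+(\alpha_3+\beta)\,\cC_3-\beta\big[\theta'(\theta'-3)-\lambda_1\big]\,,
\end{equation}
where $\theta'=\theta_2+\theta_3-1$ and we used Eq.~\eqref{eq:R}.
After integration by parts, the last operator becomes $\cC_1$ acting on leg 1.

We thus define
\begin{equation}
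 \cV_1=-\frac{l_1(l_1-1)}{\pi G}\,N_{l_1}N_{l_2}N_{l_3}\,
 \big[-\beta\,\cC_1+(\alpha_2+\beta)\,\cC_2+(\alpha_3+\beta)\,\cC_3\big]\,h_1h_2h_3\,,
\label{eq:V1}
\end{equation}
with $s_1=-2$ and $s_2=s_3=2$.
Let $\cV_2$ and $\cV_3$ be the same expression with the mirror mode on leg 2 or 3.
The bulk integral of Eq.~\eqref{eq:local} is
\begin{equation}
 \cB(\sigma)=\FP\!\int_0^\infty\frac{\dd r}{r}\,\cV\big(h_1^{\sigma_1},h_2^{\sigma_2},h_3^{\sigma_3}\big)\,,\qquad
 \cV=\cV_1+\cV_2+\cV_3+\text{mirror}\,.
\label{eq:B}
\end{equation}
The factors $r^{\eta_i}$ cancel in the product, since the frequencies sum to zero.

\section{Far-zone effective action at $\cO(G^3)$}

We write $[X]_0$ for the coefficient of $r^0$ in the expansion of $X$ at small $r$.

\subsection{The flat-space vertex}

We first show that $[\cV]_0=0$ at $M=0$, for all eight choices of $\sigma$.
We insert Eq.~\eqref{eq:nj}.
The term with three regular solutions contains only positive powers of $r$.
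A term with $j$ on legs $i$ and $j$ starts at $r^{l_i+l_j-l_k}$.
It can have a constant term only if $l_k=l_i+l_j$.
That term comes from the leading monomials, which every $\cC$ annihilates.
Hence $[\cV]_0=c_0+\sum_ic_i\sigma_i$.

By Eq.~\eqref{eq:local}, $[\cV]_0$ is the coefficient of the logarithmic divergence of $\cK^{(0)}$.
It is therefore even in $\sigma$, and $c_i=0$.
For $\sigma=(+,+,+)$ the radial functions are polynomials in $x$, and $[\cV_1]_0$ is proportional to the bracket of Eq.~\eqref{eq:V1} at $\theta_i=0$.
There $\cC_1=4-\lambda_1$ and $\cC_{2,3}=-\lambda_{2,3}$, so the bracket vanishes by Eq.~\eqref{eq:R}.
Thus $c_0=0$.
Since $Z$ and $\bar Z$ are independent, the result holds for each of the six terms of $\cV$.

For physical $\sigma$, the flat integrand is $e^{-\kappa r}\sum_nv_nr^n$, with finitely many terms and $\kappa=-\sum_{\sigma_i=-}\zeta_i$.
Its constant term vanishes, so the integral contains no logarithm,
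\begin{equation}
 \cB^{(0)}(\sigma)=\sum_{n\ge1}\Big[\frac{(n-1)!}{\kappa^n}\,v_n+\frac{(-\kappa)^n}{n!}\,H_n\,v_{-n}\Big]\,,
\label{eq:B0}
\end{equation}
where $H_n$ is the harmonic number.

Let $F_i$ be the memory kernel $\cK^{(0)}$ rooted on leg $i$.
At $M=0$, the $\sigma$-dependent part of $\cP$ is odd in $\sigma$, while $\cK^{(0)}$ is even.
Therefore
\begin{equation}
 F_1=\tfrac12\big[\cB^{(0)}(-,+,+)+\cB^{(0)}(+,-,-)\big]\,,
\label{eq:F}
\end{equation}
and similarly for $F_2$ and $F_3$, up to a polynomial common to the three roots.
That polynomial cancels in the differences
\begin{equation}
 D_i=F_j-F_k\,,
\label{eq:Di}
\end{equation}
which are all that we need from flat space.

\subsection{Logarithms}

\paragraph*{Function space.}
For each $\sigma$, the flat integrand is an exponential times a Laurent polynomial with no residue.
It therefore has a primitive $\Omega_\sigma$ of the same form, $r\partial_r\Omega_\sigma=\cV$.
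When the three signs are equal the exponential is absent, and we choose $\Omega_\sigma$ without a constant term.

The coefficients of $h^\pm$ in any flat solution are ratios of Wronskians, and the Wronskian of $h^+$ and $h^-$ is a monomial times $e^{\zeta r}$.
The eight primitives thus combine into a single form $\Omega$, trilinear in the pairs $(h_i,\partial_rh_i)$, in which the exponentials cancel.
Its coefficients are Laurent polynomials in $r$, with denominators that are monomials in the $\zeta_i$.

We now evaluate $\Omega$ on solutions with $M\neq0$.
Using Eq.~\eqref{eq:radial},
\begin{equation}
 \cV=r\partial_r\Omega+GM\,\cV'+\cO(M^2)\,,
\label{eq:Omega}
\end{equation}
where $\cV'$ is a form of the same kind, to be evaluated on flat solutions.
For physical $\sigma$, the first term contributes only at the origin.
It gives a function that is affine in each $\rho_i$, with rational coefficients.
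The second term integrates to a rational function plus a rational multiple of $\log\kappa$.
Here $\kappa=\sigma_i\zeta_i$, where $i$ is the leg whose sign differs from the other two.
Hence
\begin{equation}
 \cK^{(1)}(\sigma)=\sum_{i}\Lambda_i(\sigma)\log\frac{\sigma_i\zeta_i}{\mu}+R(\sigma)\,.
\label{eq:ansatz}
\end{equation}
The functions $\Lambda_i$ and $R$ are rational, with monomial denominators, and are odd in $\sigma$.

\paragraph*{Logarithms of the retarded legs.}
For $\sigma=(-,+,+)$, the logarithm of $\zeta_2$ comes only from $\rho_2$.
At $M=0$, changing $\rho_2^+$ to $\rho_2^-$ adds $\Delta_{l_2}\zeta_2^{2l_2+1}$ to $\rho_2$.
It turns $\cK^{(0)}(-,+,+)=F_1$ into $\cK^{(0)}(-,-,+)=F_3$.
Since the kernel is affine in $\rho_2$, Eq.~\eqref{eq:rho} gives
\begin{equation}
 \Lambda_2(-,+,+)=\zeta_2(F_3-F_1)=\zeta_2D_2\,,\qquad \Lambda_3(-,+,+)=\zeta_3(F_2-F_1)=-\zeta_3D_3\,.
\label{eq:L23}
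\end{equation}

\paragraph*{The total logarithm.}
If the bulk integral is cut off at $r=r_0$, it contains the term $-[\cV]_0\log r_0$.
There is no double logarithm, because the $\log r$ in $n$ multiplies a flat constant term, which vanishes.
By dimensional analysis, the coefficients of the frequency logarithms in $\cB$ then sum to $-[\cV]_0$.
The logarithms from $\cP$ add a term independent of $\sigma$.

At $\cO(M)$, $[\cV]_0$ is affine in each $\sigma_i$ and has no term $\sigma_1\sigma_2\sigma_3$.
A term $\sigma_i\sigma_j$ requires $l_k\ge l_i+l_j-1$, which can hold for at most one $k$.
The sum $\sum_i\Lambda_i$ must be odd on the six physical configurations.
Both the $\sigma$-independent term and the term $\sigma_i\sigma_j$ therefore vanish, and
\begin{equation}
 \sum_i\Lambda_i(\sigma)=\sum_i\sigma_iB_i\,,\qquad
 B_i=\frac{\Delta_{l_i}}{2}\,\zeta_i^{2l_i+1}\,\frac{\partial}{\partial(GM)}\Big[\cV\big|_{h_i=j,\;h_j=n,\;h_k=n}\Big]_0\,.
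\label{eq:Bi}
\end{equation}
The constant term is a finite sum of products of the coefficients in Eq.~\eqref{eq:series}.
Thus $B_i$ is a polynomial divisible by $\zeta_i^{2l_i+1}$.

\paragraph*{Sum rule.}
We can also use Eq.~\eqref{eq:local} to define a kernel for $\sigma=(+,+,+)$.
At large $r$ the outgoing solutions are power series in $x$, so the integral converges by Eq.~\eqref{eq:R}.
The coefficients of its logarithms again sum to $\sum_i\sigma_iB_i$.

In Eq.~\eqref{eq:Omega}, $\cV'$ is now a Laurent polynomial and gives no frequency logarithm.
Neither does $\Omega$ at infinity, since its flat constant term is zero.
All the logarithms therefore come from the $\rho_i$, and $\Lambda_i=\zeta_i[F_i-\cK^{(0)}(+,+,+)]$.
Summing over $i$ gives
\begin{equation}
 B_1+B_2+B_3=\zeta_1F_1+\zeta_2F_2+\zeta_3F_3\,.
\label{eq:sumrule}
\end{equation}
The right-hand side is proportional to the energy-loss kernel of the memory action.
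Equations~\eqref{eq:L23}--\eqref{eq:sumrule} give the logarithm of the root,
\begin{equation}
 \Lambda_1(-,+,+)=(\zeta_2-\zeta_3)\,D_1-2B_1\,.
\label{eq:L1}
\end{equation}

\subsection{Polynomial part}

Let $R_i$ be the value of $R(\sigma)$ when the root is on leg $i$.

\paragraph*{Absence of poles.}
Take $\sigma=(-,+,+)$ with $\zeta_1$ real and negative, and let one frequency tend to zero.
The integral over $r<1$ is built from the local solutions and the $\rho_i$, so it grows at most logarithmically.
For $r>1$, each flat radial function is $r^{-l-s}$ times a polynomial in $\zeta r$ of degree at most $l+s$, and the ingoing one also carries $e^{\zeta_1r}$.
By variation of parameters, the $\cO(M)$ corrections obey the same bounds up to logarithms, with $e^{\zeta_1r}$ replaced by $e^{\zeta_1r/2}$.
The integral over $r>1$ therefore grows at most as a power of the logarithm of the small frequency.
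No pole is possible, and the $F_i$ and $R_i$ are polynomials.

\paragraph*{Soft condition.}
Changing the boundary condition of leg 2 changes its field by $(\rho_2^+-\rho_2^-)\,j$.
The difference $\cK(-,+,+)-\cK(-,-,+)$ is thus $\rho_2^+-\rho_2^-$ times a kernel with the regular solution on leg 2.
At fixed $\zeta_3>0$, that kernel is analytic at $\zeta_2=0$.
Indeed, $j$ is entire in $\zeta_2$, and its growth at large $r$ is overcome by the factor $e^{\zeta_1r}$ of leg 1.
Hence
\begin{equation}
 \cK(-,+,+)-\cK(-,-,+)=\cO\big(\zeta_2^{2l_2+1}\big)\,.
\label{eq:soft}
\end{equation}
At $M=0$, this says that $D_2$ is divisible by $\zeta_2^{2l_2+1}$.

At $\cO(M)$, we obtain $\cK^{(1)}(-,-,+)$ from $\cK^{(1)}(+,+,-)$ by Eq.~\eqref{eq:PT}.
Using Eqs.~\eqref{eq:L23}, \eqref{eq:sumrule} and~\eqref{eq:L1}, the left-hand side of Eq.~\eqref{eq:soft} becomes $GM$ times
\begin{equation}
 R_1+R_3-2\,(B_1+\zeta_3D_1)\log\Big(1+\frac{\zeta_2}{\zeta_3}\Big)
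 +2B_2\log\frac{\zeta_3}{\mu}+\zeta_2D_2\big[\log\zeta_2-\log(-\zeta_2)\big]\,.
\end{equation}
The last two terms are already $\cO(\zeta_2^{2l_2+1})$.
It follows that $R_1+R_3=2T_2$ modulo $\zeta_2^{2l_2+1}$, where
\begin{equation}
 T_2=\Big[(B_1+\zeta_3D_1)\log\Big(1+\frac{\zeta_2}{\zeta_3}\Big)\Big]_{\le2l_2}\,.
\label{eq:T}
\end{equation}
The subscript denotes the Taylor polynomial in $\zeta_2$ through degree $2l_2$, at fixed $\zeta_3$ and with $\zeta_1=-\zeta_2-\zeta_3$.
The polynomials $T_3$ and $T_1$ follow by cyclic permutation.
Solving the three conditions gives $R(\sigma)=\sum_i\sigma_iT_i$, up to the shifts $T_i\to T_i+\zeta_i^{2l_i+1}t_i$ with $t_i$ any polynomial of the appropriate degree.

\subsection{Causal and conservative actions}

Collecting these results, the causal tail-of-memory kernel rooted on leg 1 is
\begin{equation}
\boxed{\;\begin{aligned}
 \cK^{(1)}(-,+,+)={}&\big[(\zeta_2-\zeta_3)D_1-2B_1\big]\log\frac{-\zeta_1}{\mu}
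 +\zeta_2D_2\log\frac{\zeta_2}{\mu}-\zeta_3D_3\log\frac{\zeta_3}{\mu}\\
 &+T_2+T_3-T_1\,.
\end{aligned}\;}
\label{eq:main}
\end{equation}
The polynomials $D_i$, $B_i$ and $T_i$ are given by Eqs.~\eqref{eq:B0}--\eqref{eq:Di}, \eqref{eq:Bi} and~\eqref{eq:T}.
The other roots follow by cyclic permutation.

\paragraph*{Scheme dependence.}
The undetermined terms $\sum_i\sigma_i\zeta_i^{2l_i+1}t_i$ are the variation of the $\cO(G)$ radiation-reaction action under a local redefinition $\delta Q_i\propto G^2M\,t_i\,Q_jQ_k$.
They are absorbed when the multipoles are matched to the source.
A change of $\mu$ is such a redefinition.
The polynomials $B_i/\zeta_i^{2l_i+1}$ are therefore proportional to the anomalous dimensions that mix the product $Q_jQ_k$ into $Q_i$.

\paragraph*{Conservative action.}
Complex conjugation of the in-out action exchanges Feynman and anti-Feynman boundary conditions.
Its real part thus has the kernel $\frac12[\cK(\sigma)+\cK(-\sigma)]$ at $\sigma_i=\sgn\omega_i$.
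In Eq.~\eqref{eq:ansatz} the polynomial cancels, and each logarithm leaves $-i\pi/2$.
Equation~\eqref{eq:Bi} then gives
\begin{equation}
\boxed{\;S^{\rm cons}_{\{M,Q_1,Q_2,Q_3\}}=-\frac{i\pi}{2}\,GM\int_\omega\,\sum_{i=1}^3\sgn(\omega_i)\,B_i\,.\;}
\label{eq:cons}
\end{equation}
This action is nonlocal in time.
It depends neither on $\mu$ nor on the $t_i$.

\section{The quadrupolar sectors}

\subsection{Chiral integrals}

For $l_1=l_2=l_3=2$, the angular integrals are
\begin{equation}
 \beta=-\alpha_2=-\alpha_3=\frac{16\pi}{105}\,\tr(\bar Z_1Z_2Z_3)\,.
\end{equation}
Only $\cC_1$ survives in Eq.~\eqref{eq:V1},
\begin{equation}
 \cV_1=\frac{9G^2}{70}\,\tr(\bar Z_1Z_2Z_3)\,(\cC h_1)\,h_2h_3\,,
\end{equation}
and $\Delta_2=1/120$.

In flat space, the $s=2$ functions are $h^-=r^{-4}e^{\zeta r}$ and $h^+=r^{-4}\sum_{n\le4}(\zeta r)^n/n!$.
For $s=-2$ we have $\cC h^+=0$ and $\cC h^-=(\zeta r)^6e^{\zeta r}/24$.
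Let $f(\sigma)=\FP\int(\cC h_1)h_2h_3\,\dd r/r$ and $b=\zeta_2\zeta_3$.
Then $f$ vanishes for $\sigma_1=+$, and Eq.~\eqref{eq:B0} gives
\begin{equation}
 f(-,+,+)=\frac{-\zeta_1^8+2\zeta_1^6b+\zeta_1^4b^2+2\zeta_1^2b^3+5b^4}{576}\,,\qquad
 f(-,-,+)=-\frac{\zeta_1^6\zeta_3^2}{576}\,,\qquad f(-,+,-)=-\frac{\zeta_1^6\zeta_2^2}{576}\,.
\label{eq:f}
\end{equation}

For the constant terms we expand Eq.~\eqref{eq:series}.
We omit the factors $r^\eta$ and overall normalisations $1+\cO(\eta)$, which do not contribute.
The terms needed are
\begin{equation}
\begin{aligned}
 s=2:\quad n&=r^{-4}e^{\zeta r}\Big[1+GM\Big(\frac1r-\frac{\zeta^2r}{4}-\frac{\zeta^3r^2}{24}\Big)+\cdots\Big]\,,\\
 j&=r\Big[1+\frac{\zeta r}{6}+\frac{(\zeta r)^2}{42}+\frac{(\zeta r)^3}{336}+\frac{(\zeta r)^4}{3024}+\cdots\Big]+\cO(M)\,,\\
 s=-2:\quad \cC n&=GM\Big[\frac{30}{r}-5\zeta+\zeta^2r-\frac{\zeta^3r^2}{4}+\frac{\zeta^4r^3}{12}+\cdots\Big]\,,\\
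 \cC j&=5r^5e^{\zeta r}\Big[\zeta r+GM\zeta\Big(1+\frac{\zeta r}{7}+\frac{(\zeta r)^2}{8}-\frac{(\zeta r)^3}{144}+\cdots\Big)\Big]\,.
\end{aligned}
\end{equation}
Multiplying them gives
\begin{equation}
\begin{aligned}
 \big[(\cC j_1)\,n_2n_3\big]_0&=\frac{5GM}{144}\,\zeta_1^2\big(5\zeta_1^2-18\zeta_2\zeta_3\big)\,,\\
 \big[(\cC n_1)\,j_2n_3\big]_0&=\frac{5GM}{144}\big(5\zeta_2^4+33\zeta_2^3\zeta_3+90\zeta_2^2\zeta_3^2+126\zeta_2\zeta_3^3+84\zeta_3^4\big)\,.
\end{aligned}
\label{eq:ct}
\end{equation}
The mirror terms double each contribution.
Below we strip off the trace of the three quadrupoles and absorb a factor of 2 into $\mu$.

\subsection{The 6.5PN action}

For three mass quadrupoles, $\cV_1$, $\cV_2$ and $\cV_3$ have equal weights.
Equations~\eqref{eq:f} and~\eqref{eq:ct} give
\begin{equation}
\begin{aligned}
 F_1&=\frac{G^2}{5}\big(\omega_2^4\omega_3^4-\omega_1^4\omega_2^4-\omega_1^4\omega_3^4\big)+\text{symmetric}\,,\qquad
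 D_1=\frac{2G^2}{5}\,\omega_1^4\big(\omega_3^4-\omega_2^4\big)\,,\\
 B_1&=-\frac{4iG^2}{35}\,\omega_1^5\big(5\omega_1^4-26\,\omega_1^2\omega_2\omega_3+28\,\omega_2^2\omega_3^2\big)\,.
\end{aligned}
\label{eq:DB222}
\end{equation}
Setting $\omega_3=1$ and $\omega_2=t$, we find
\begin{equation}
 B_1+\zeta_3D_1=\frac{4iG^2}{35}(1+t)^5\big(-2+t-t^2+t^3+5t^4\big)\,,\qquad
 T_2=-\frac{4iG^2}{35}\Big(2t+8t^2+\frac{73}{6}t^3+\frac{17}{2}t^4\Big)\,.
\end{equation}
Modulo $\omega_2^5$, this equals $T_2=-\frac{4i}{35}G^2\big[2\omega_2\omega_1^4\omega_3^4-\frac16(\omega_1\omega_2\omega_3)^3\big]$.
We adopt this symmetric representative, which fixes the scheme.
The causal action is
\begin{equation}
\begin{aligned}
 \Gamma_{\{M,\cI_2,\cI_2,\cI_2\}}={}&\frac{2iG^3M}{35}\int_\omega\cI_-^{ij}(\omega_1)\,\cI_+^{jk}(\omega_2)\,\cI_+^{ki}(\omega_3)\,
 \bigg\{\omega_1^7\big(3\omega_1^2-10\,\omega_2\omega_3\big)\log\frac{i\omega_1}{\mu}\\
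 &-7\omega_2^5\big(\omega_1^4-\omega_3^4\big)\log\frac{-i\omega_2}{\mu}-7\omega_3^5\big(\omega_1^4-\omega_2^4\big)\log\frac{-i\omega_3}{\mu}\\
 &+\frac16(\omega_1\omega_2\omega_3)^3+2\omega_1\omega_2\omega_3\big(\omega_2^3\omega_3^3-\omega_1^3\omega_2^3-\omega_1^3\omega_3^3\big)\bigg\}\,,
\end{aligned}
\label{eq:K222}
\end{equation}
including the symmetry factor $1/2$.
The conservative action is
\begin{equation}
 S^{\rm cons}_{\{M,\cI_2,\cI_2,\cI_2\}}=-\frac{\pi G^3M}{35}\int_\omega|\omega_1|^5\big(5\omega_1^4-26\,\omega_1^2\omega_2\omega_3+28\,\omega_2^2\omega_3^2\big)\,
 \cI^{ij}(\omega_1)\,\cI^{jk}(\omega_2)\,\cI^{ki}(\omega_3)\,.
\label{eq:S222}
\end{equation}
The dependence of Eq.~\eqref{eq:K222} on $\mu$ is compensated by the running
\begin{equation}
 \mu\frac{\dd\cI_{ij}}{\dd\mu}=-\frac{4G^2M}{7}\Big[5\,\cI_{a\langle i}\cI^{(4)}_{j\rangle a}-6\,\cI^{(1)}_{a\langle i}\cI^{(3)}_{j\rangle a}+3\,\cI^{(2)}_{a\langle i}\cI^{(2)}_{j\rangle a}\Big]\,.
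\label{eq:RG}
\end{equation}

\subsection{A 7.5PN sector}

For $\{M,\cI_2,\cJ_2,\cJ_2\}$ we place the mass quadrupole on leg 1.
By Eq.~\eqref{eq:mode}, $\cV_1$, $\cV_2$ and $\cV_3$ now have weights $\frac{16}{9}(-1,1,1)$.
The same integrals give
\begin{equation}
\begin{aligned}
 D_3&=\frac{32G^2}{315}\,\omega_3^5\big(5\omega_1^3-\omega_1^2\omega_2-3\omega_1\omega_2^2+3\omega_2^3\big)\,,\\
 B_1&=-\frac{128iG^2}{945}\,\omega_1^5\big(5\omega_1^4-30\,\omega_1^2\omega_2\omega_3+42\,\omega_2^2\omega_3^2\big)\,,\\
 B_2&=-\frac{32iG^2}{945}\,\omega_2^6\big[5\omega_2^3-18\,\omega_1\omega_2\omega_3+(\omega_1-\omega_3)(42\,\omega_1\omega_3-15\,\omega_2^2)\big]\,.
\end{aligned}
\label{eq:IJJ}
\end{equation}
Exchanging legs 2 and 3 gives $-D_2$ from $D_3$ and $B_3$ from $B_2$, while $D_1=-D_2-D_3$.
These polynomials determine both actions through Eqs.~\eqref{eq:main} and~\eqref{eq:cons}.

\section{Radiation and balance equations}

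\subsection{Comparison with the 6PN memory action}

The polynomial $D_3$ in Eq.~\eqref{eq:IJJ} can be compared with the $\{\cI_2,\cJ_2,\cJ_2\}$ kernels of Ref.~\cite{Brunello}.
In the notation of that work, it must equal
\begin{equation}
 F_{\cI_2^-}(\omega_1,\omega_2)+F_{\cI_2^-}(\omega_1,\omega_3)-F_{\cJ_2^-}(\omega_2,\omega_1)\,.
\end{equation}
All the coefficients agree, including the overall normalisation.

For $\{\cI_2,\cI_2,\cJ_3\}$, with the current octupole on leg 3, Eq.~\eqref{eq:B} gives $D_3\to\frac{i}{42}G^2\omega_1^2\omega_3^7$ as $\omega_3\to0$.
The terms $\cV_1$, $\cV_2$ and $\cV_3$, with their mirrors, contribute $+1$, $+1$ and $-1$ times this value.
This also agrees with Ref.~\cite{Brunello}, and it tests unequal ranks and the sign in Eq.~\eqref{eq:mode}.

The polynomials $B_i$ in Eqs.~\eqref{eq:DB222} and~\eqref{eq:IJJ} were computed without using the sum rule~\eqref{eq:sumrule}.
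They satisfy it identically.

\subsection{Balance with the tail-of-memory waveform}

\paragraph*{The waveform.}
Let $p_i=-i\omega_i$, $p=p_2$, $q=p_3$, $P=p+q$, $\xi=pq$ and $\ell_p=\log(p/\mu)$.
The radiative quadrupole $U_{ij}$ of Ref.~\cite{TB} is given in terms of the canonical MPM moment $\mathsf M_{ij}$ in Eqs.~(2.5), (2.6) and~(2.9) of Ref.~\cite{BFHLT}.
We set the two scales used there equal, $b_0=r_0$, and take $\mu^{-1}=2r_0e^{\gamma_E}$.
In frequency space, the terms that we need are
\begin{equation}
 U_{ij}=P^2(1+\tau)\,\mathsf M_{ij}+\int\frac{\dd\omega_2}{2\pi}\,(u_0+u_1)\,\mathsf M_{a\langle i}(\omega_2)\,\mathsf M_{j\rangle a}(\omega_3)\,,
\end{equation}
with $\tau=2GMP(\frac{11}{12}-\ell_P)$ and
\begin{equation}
\begin{aligned}
 u_0={}&\frac{G}{14}\Big(P^5-10P^3\xi+18P\xi^2-\frac{4\xi^3}{P}\Big)\,,\\
 u_1={}&\frac{G^2M}{7}\Big\{(3P^6-8P^4\xi)\,\ell_P+\Big[\Big(8p^2q^4+10pq^5-2q^6-\frac{4p^4q^3}{P}\Big)\ell_q+(p\leftrightarrow q)\Big]\\
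 &\qquad\quad-\frac{30565P^6-90324P^4\xi-14616P^2\xi^2+5040\xi^3}{1890}\Big\}\,.
\end{aligned}
\end{equation}
The canonical moment differs from the EFT moment by nonlinear terms, as is known at $\cO(G)$~\cite{AMFS24}.
We write $\mathsf M=\cI+\int\delta\,\cI\cI$.
Then $U=P^2(1+\tau)\big(\cI+\int\iota\,\cI\cI\big)$, with
\begin{equation}
 P^2\iota=P^2\delta+(1-\tau)\,u_0+u_1\,.
\end{equation}

\paragraph*{Balance relation.}
The angular momentum lost by the source is the causal action with the root replaced by its rotation~\cite{Brunello}.
The radiated angular momentum is the quadrupole flux of $\cI+\int\iota\,\cI\cI$, weighted by $|1+\tau|^2=1+2\pi GM|\omega_1|$.
The only linear relation among the rotations of the three legs is that they sum to zero.
The two losses therefore agree if and only if
\begin{equation}
 \Sigma=\cK(-,+,+)+\frac{4G}{5}\,P^5\big(1+2\pi GM|\omega_1|\big)\,\iota
\label{eq:Sigma}
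\end{equation}
is symmetric in the three frequencies.
Energy balance then follows from $\sum_i\omega_i=0$.

The condition is met by
\begin{equation}
\begin{aligned}
 \mathsf M_{ij}={}&\cI_{ij}+\frac{6G}{7}\,\cI_{a\langle i}\cI^{(3)}_{j\rangle a}
 +G^2M\bigg[\frac{24}{7}\,\cI_{a\langle i}\int_0^\infty\!\dd t'\,\log\frac{t'}{2r_0}\;\cI^{(5)}_{j\rangle a}(t-t')\\
 &+\frac{12919}{5292}\big(\cI_{a\langle i}\cI_{j\rangle a}\big)^{(4)}-\frac{4267}{490}\big(\cI^{(1)}_{a\langle i}\cI^{(1)}_{j\rangle a}\big)^{(2)}
 +\frac{89}{30}\,\cI^{(2)}_{a\langle i}\cI^{(2)}_{j\rangle a}\bigg]\,.
\end{aligned}
\label{eq:map}
\end{equation}
Indeed, this relation gives
\begin{equation}
\begin{aligned}
 P^2\iota={}&\frac{G}{14P}\big(7P^6-28P^4\xi+18P^2\xi^2-4\xi^3\big)
 +\frac{G^2M}{7}\Big\{\big(4P^6-18P^4\xi+18P^2\xi^2-4\xi^3\big)\ell_P\\
 &+\Big[\Big(8p^2q^4+10pq^5-2q^6-\frac{4p^4q^3}{P}-12P^2q^4\Big)\ell_q+(p\leftrightarrow q)\Big]+\xi^3+12P^2\xi^2-4P^4\xi\Big\}\,.
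\end{aligned}
\end{equation}
We insert it in Eq.~\eqref{eq:Sigma}, together with Eqs.~\eqref{eq:DB222} and~\eqref{eq:K222}.
With $e_2=\xi-P^2$ and $e_3=-P\xi$ the elementary symmetric polynomials of the $p_i$, the result is
\begin{equation}
 \Sigma=\frac{G^2}{35}\big(7e_2^4+20\,e_2e_3^2\big)-2GM\sum_ip_iX_i\,\ell_{p_i}-\frac{4G^3M}{35}\Big(\frac{43}{6}e_3^3+2e_2^3e_3\Big)\,,
\end{equation}
apart from the symmetric term left open in $F_1$.
Here $X_1=\frac{2}{35}G^2P^2(7P^6-28P^4\xi+18P^2\xi^2-4\xi^3)$, and $X_2$ and $X_3$ are its cyclic permutations.
This expression is symmetric, as required.

The balance tests all the logarithms of Eq.~\eqref{eq:K222}.
The coefficient $6/7$ is fixed at $\cO(G^2)$, and the nonlocal term of Eq.~\eqref{eq:map} is the tail correction~\eqref{eq:rho} of that same term.
No parameter is left to adjust in the coefficients of $\ell_P$, $\ell_p$ and $\ell_q$.
Equations~\eqref{eq:RG} and~\eqref{eq:map} also reproduce the quadrupole--quadrupole poles of Ref.~\cite{LBHF}, in the form given in Eq.~(2.18a) of Ref.~\cite{BFHLT}.

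The balance does not test the polynomial part of Eq.~\eqref{eq:K222}, which rests on the soft condition.
Instead, it determines the three rational constants in Eq.~\eqref{eq:map}.
This identifies our scheme in terms of the canonical moment, which is known for compact binaries through 4PN~\cite{LBHF,BFHLT}.

\section{Conclusions}

We have extended the far-zone action with three radiative multipoles from $\cO(G^2)$ to $\cO(G^3)$, for all ranks and parities.
The tail of memory is determined by two sets of polynomials.
The $D_i$ are differences of flat-space memory kernels, and the $B_i$ are constant terms of products of hypergeometric series.
They give the logarithms directly, and a soft condition gives the remainder up to a redefinition of the multipoles.
The conservative action depends only on the $B_i$.
For the 6.5PN sector we gave both actions explicitly, and fixed the redefinition by balance with the known waveform.

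Several steps remain before a 6.5PN observable can be predicted.
The action must be evaluated on binary orbits and combined with the bilinear sectors, the PN corrections to the lower orders, and the iteration of the tail with the radiation reaction.
Scattering orbits also require the zero-frequency boundary terms.
The $\cO(G^3)$ sectors $\{L,Q,Q,Q\}$ and $\{Q,Q,Q,Q\}$, which start at 7.5PN, are not covered here.
The vertex~\eqref{eq:S3b} is exact in $M$, so it also applies to higher tails of the memory.

\appendix

\section{Ricci tensor of the chiral metrics}
\label{app:ricci}

Equation~\eqref{eq:Ricci} is a form of the result of Ref.~\cite{PR}.
We verify it here in our normalisation.
Let $a=H_{uu}$, $b=H_{zz}$ and $c=H_{uz}$.
The bracket in Eq.~\eqref{eq:HH} is a Walker metric, whose curvature is standard~\cite{Walker}.
Including the conformal factor, and defining $\chi=3a/x^2-(a_x+c_y)/x$, we have $R_{xx}=R_{xy}=R_{yy}=0$ and
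\begin{equation}
\begin{aligned}
 R_{xu}&=\tfrac12(a_x+c_y)_x-a_x/x+\chi\,,& R_{yu}&=\tfrac12(a_x+c_y)_y-a_y/x\,,\\
 R_{yz}&=\tfrac12(b_y+c_x)_y-c_y/x+\chi\,,& R_{xz}&=\tfrac12(b_y+c_x)_x-c_x/x\,,
\end{aligned}
\end{equation}
\begin{equation}
\begin{aligned}
 R_{zz}={}&\tfrac12\big[a\,b_{xx}+2c\,b_{xy}+b\,b_{yy}+(a_x-c_y)\,b_x+(b_y-c_x)\,c_x\big]-b_{xu}+c_{xz}\\
 &+\big(b_u-2c_z-a\,b_x-c\,b_y\big)/x+b\,\chi\,.
\end{aligned}
\end{equation}
For Eq.~\eqref{eq:HH}, $a_x+c_y=6GMx^2-4W_{yy}$, $b_y+c_x=4W_{xy}$ and $\chi=-2W_{yy}/x$.
The four mixed components then vanish.

In $R_{zz}$, the terms with $u$ or $z$ derivatives give $2x^2\partial_x^2[(W_{xu}+W_{yz})/x]$.
The terms with $M$ give $-2GMx^2(x^2W_{xxxx}+xW_{xxx}-W_{xx})$.
With $Y=W_yW_{xy}-W_xW_{yy}$, the quadratic terms give
\begin{equation}
 2x^2\partial_x^2\big(W_{xx}W_{yy}-W_{xy}^2\big)+4xY_{xx}-8Y_x+8Y/x\,.
\end{equation}
The sum is $2x^2\cE_{xx}$.

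The Ricci scalar vanishes, and the contracted Bianchi identity reads
\begin{equation}
 \partial_x\big(x^{-2}R_{uz}\big)+\partial_y\big(x^{-2}R_{zz}\big)=0\,,\qquad
 \partial_x\big(x^{-2}R_{uu}\big)+\partial_y\big(x^{-2}R_{uz}\big)=0\,.
\end{equation}
These equations fix $x^{-2}R_{uz}$ and $x^{-2}R_{uu}$ up to differential polynomials in $W$ whose $x$ derivative vanishes identically.
Such polynomials are constants, and they are zero because the metric with $W=0$ is Ricci flat.

\section{Local solutions at first order in the mass}
\label{app:series}

For $h=\sum_ka_kr^{-k-s}$, Eq.~\eqref{eq:radial} becomes
\begin{equation}
 (k-l)(k+l+1)\,a_k+\zeta\,(k+s+1)\,a_{k+1}=2GM\,k(k-s)\,a_{k-1}\,.
\end{equation}
At $M=0$ the series starts at $k=p$, with $p=l$ or $p=-l-1$.
At $\cO(M)$, the equation at $k=p+1$ gives $a_{p+1}=GM(p+1-s)\,a_p$.
The equation at $k=p$ then shifts all exponents by $k\to k-\eta$.

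For $k<p$ we use the flat ratio $a_{k-1}/a_k$ on the right-hand side, which leaves a two-term recursion.
With $\gamma=(l^2-s^2)/(2l+1)$, the relative correction to $a_k/a_{k+1}$ is
\begin{equation}
 \eta\bigg[-\frac{1}{k+s+1}+(\gamma+1)\Big(\frac1{k-l}-\frac1{k-l-1}\Big)+\gamma\Big(\frac1{k+l}-\frac1{k+l+1}\Big)\bigg]\,.
\end{equation}
The first term is the shift $s\to s-\eta$ in the flat series.
The others telescope, and multiply $a_k$ by $1+\eta\big[(\gamma+1)/(l+1-k)+\gamma/(k+l)\big]$ up to normalisation.
Resumming gives Eq.~\eqref{eq:series}.
This is the first-order case of the familiar expansion of Teukolsky functions in Coulomb waves~\cite{MST}.

For the singular solution we continue the rank to $l+\epsilon$.
From relative order $r^{2l+1}$ on, the first term of Eq.~\eqref{eq:series} has the pole $-\eta\,\Delta_l\zeta^{2l+1}r^{-2\epsilon}j/(2\epsilon)$.
The other two terms are finite, since zeros of their numerators cancel those of their denominators.
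Subtracting the pole with the regular solution leaves $\eta\,\Delta_l\zeta^{2l+1}\log(\mu r)\,j$, as used in Eq.~\eqref{eq:rho}.

\end{document}
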